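\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{propa}{Proposition A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\N{{\rm N}}
\def\Gal{{\rm Gal}}\def\RS{{\rm RS}}\def\PSR{{\rm PSR}}
\def\C{\mathbb C}\def\A{\mathbb A}\def\PP{\mathbb P}
\def\cS{\mathfrak S}\def\cW{\mathscr W}\def\re{{\rm Re}\,}
\def\bx{\mathbf x}\def\ba{\mathbf a}\def\bd{\mathbf d}\def\bn{\mathbf n}
\def\mm{\mathbf m}\def\bE{\mathbf E}\def\bF{\mathbf F}

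\title{Gamma factors for Asai representations over inseparable and separable extensions in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a commutative semisimple algebra, not necessarily separable, over a local field $F$ of positive characteristic. For all generic representations of $\GL_n(E)$ with $E$ quadratic, and of $\GL_2(E)$ with $E$ cubic, we identify the $L$- and $\varepsilon$-factors defined by local zeta integrals with those of a Weil--Deligne representation. For an inseparable extension, a symmetric square or cube replaces tensor induction. We deduce the epsilon criterion for $\GL_2(F)$-invariant forms.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}
Let $F$ be a local field of characteristic $p>0$ and $\psi$ a non-trivial additive character of $F$. Let $E=\prod_iE_i$ be a product of field extensions of $F$, of total degree $d\in\{2,3\}$. Besides the \'etale algebras, this allows
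\[
F^{1/2}\ \text{ and }\ F^{1/2}\times F\quad(p=2),\qquad F^{1/3}\quad(p=3).
\]
If $E_i=F^{1/p}$, we identify the Weil--Deligne groups of $E_i$ and $F$ through the isomorphism $x\mapsto x^p$.

Let $\Pi=\otimes_i\Pi_i$ be an irreducible representation of $\GL_n(E)$ with central character $\omega_\Pi$, and let $\phi_i$ be the parameter of $\Pi_i$ \cite{LRS}. Define a representation $\As\Pi_i$ of the Weil--Deligne group of $F$, an additive map $t_i:E_i\to F$, and a constant $\lambda_i$ by
\[
(\As\Pi_i,\ t_i(x),\ \lambda_i)=\begin{cases}
(\text{tensor induction of }\phi_i,\ {\rm tr}_{E_i/F}(x),\ \lambda_{E_i/F}(\psi))&\text{if $E_i/F$ is separable},\\
(\Sym^p\phi_i,\ x^p,\ 1)&\text{if }E_i=F^{1/p}.
\end{cases}
\]
Here $\lambda_{E_i/F}(\psi)$ is the Langlands constant. Put $\As\Pi=\otimes_i\As\Pi_i$, $t_{E/F}=\sum_it_i$ and $\lambda=\prod_i\lambda_i$. The local factors of $\As\Pi$ carry the subscript Gal.

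Write $E=F[\theta]$, and let $\ell(x)$ be the coefficient of $\theta^{d-1}$ in $x\in E$. The pairing $\ell(xy)$ is perfect. Put $\psi_E=\psi\circ\ell$ and define $\xi\in E^\times$ by
\[
\psi_E(x)=\psi(t_{E/F}(\xi x)).
\]
For $E$ quadratic and \'etale, $\xi$ is an element of trace zero.

When $d=2$, the integrals of Flicker \cite{F88,F93} and Kable \cite{Kab} define local factors with the subscript RS. When $d=3$ and $n=2$, the integrals of Piatetski-Shapiro and Rallis \cite{PSR} and Ikeda \cite{Ike89} define local factors with the subscript PSR. We construct both for every $E$ and prove the following.

\begin{thma}[Theorem \ref{T:RS} and Corollary \ref{C:RS}]
Let $d=2$ and $n\geq1$. For every irreducible generic representation $\pi$ of $\GL_n(E)$,
\begin{align*}
L_\RS(s,\As\pi)&=L_\Gal(s,\As\pi),\\
\varepsilon_\RS(s,\As\pi,\psi,\theta)&=\omega_\pi(\xi)^{n-1}\bigl(|\xi|_E^{s-1/2}\lambda^{-1}\bigr)^{n(n-1)/2}\varepsilon_\Gal(s,\As\pi,\psi).
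\end{align*}
\end{thma}

\begin{thmb}[Theorems \ref{T:PSR} and \ref{T:L}]
Let $d=3$. For every irreducible generic representation $\Pi$ of $\GL_2(E)$,
\begin{align*}
L_\PSR(s,\As\Pi)&=L_\Gal(s,\As\Pi),\\
\varepsilon_\PSR(s,\As\Pi,\psi,\theta)&=\omega_\Pi(\N_{E/F}\xi)\,|\xi|_E^{2s-1}\lambda^{-2}\varepsilon_\Gal(s,\As\Pi,\psi).
\end{align*}
\end{thmb}

\begin{thmc}[\S\,\ref{S:4}]
In Theorem B, assume $\omega_\Pi|_{F^\times}=1$. Then $\Hom_{\GL_2(F)}(\Pi,\C)\neq0$ if and only if
\[
\lambda^{-2}\varepsilon_\Gal(\tfrac12,\As\Pi,\psi)=1.
\]
\end{thmc}

Thus the three inseparable algebras give zeta integrals, on linear groups, for $\Sym^2\pi$ on $\GL_n$ and $\Sym^2\pi\otimes\tau$ on $\GL_2\times\GL_2$ in characteristic $2$, and for $\Sym^3\pi$ on $\GL_2$ in characteristic $3$. As another consequence, a supercuspidal representation of $\GL_n(F^{1/2})$ is distinguished by $\GL_n(F)$ exactly when its parameter is orthogonal (Corollary \ref{C:dist}).

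\begin{rmk}
The following earlier results all concern \'etale algebras.
\begin{itemize}
\item[(1)] In characteristic zero, Chen, Cheng and Ishikawa \cite{CCI} proved Theorem A for $n=2$. For $E=E'\times F$ and $\Pi=\pi\otimes\tau$, they proved Theorem C, the identity of gamma factors when $\tau$ is not supercuspidal, and Theorem B for local components of cusp forms.
\item[(2)] Over $p$-adic fields, Theorem A for all $n$ is due to Matringe \cite{Mat} for $L$-factors and to Beuzart-Plessis \cite{BP} for $\varepsilon$-factors. The latter also treats archimedean fields. In odd characteristic, \cite{AKMSS} and \cite{HL} give the $L$-factors, and the $\varepsilon$-factors of supercuspidal representations.
\item[(3)] In characteristic zero, Chen \cite{Chen} proved the identity of gamma factors for all cubic algebras, and that of $L$-factors for nearly tempered representations. The criterion in Theorem C originates with Prasad \cite{Pra92,Pra07}; see also Gan \cite{Gan}.
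\end{itemize}
Together with \cite{BP} and \cite{Chen}, Theorems A and B determine these gamma factors for every commutative semisimple algebra of degree $2$ or $3$ over every local field.
\end{rmk}

\begin{rmk}
No temperedness is assumed. We do not treat twists by $\GL_m$ with $m\geq3$, nor multiplicity one or the quaternionic counterpart of Theorem C.
\end{rmk}

\subsection{Structure of the article}
Theorem A is proved in \S\,\ref{S:2}. An inseparable extension of global fields has no split places, so the usual reduction to Rankin--Selberg factors of pairs is unavailable. We prove instead a product formula that holds also for Eisenstein series, and start from Hecke characters of $\mathbb F_2(T)$. The overall local--global scheme is that of \cite{HL}.

Theorem B is proved in \S\,\ref{S:3}. Principal series are handled by a direct computation on the big cell, which uses neither the trace form nor division by $2$ or $3$. Theorem C is proved in \S\,\ref{S:4}. The Appendix contains a continuation principle for families (Proposition A) and the global results (G1)--(G3) that we quote.

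\subsection{Notation}
Let $\mathcal O_F$, $\varpi$ and $q$ be the ring of integers, a prime element and the residue cardinality of $F$. Put $X=q^{-s}$, $|\ |=|\ |_F$ and $\N=\N_{E/F}$. Measures on $F$ are self-dual, $d^\times t=dt/|t|$, and $\cS$ denotes Bruhat--Schwartz spaces.

For a character $\chi$ of $F^\times$ put $\Gamma(\chi)=\gamma(1,\chi^{-1},\psi)$, so that $\Gamma(\chi)\Gamma(\chi^{-1}|\ |)=\chi(-1)$. If $|\chi|=|\ |^e$ with $e>0$, then
\begin{equation}\label{E:Gamma}
\lim_{A\to\infty}\int_{|t|\leq A}\chi(t)\psi(tx)\,d^\times t=\Gamma(\chi)\chi(x)^{-1},
\end{equation}
and the partial integrals are uniformly $O(|x|^{-e})$.

For a parameter $\rho$ over $E_i$, let $\rho_*$ be its induction to $F$ if $E_i/F$ is separable, and $\rho$ itself otherwise. Over $E$ we take the direct sum. For a character $\chi$ of $E^\times$,
\begin{equation}\label{E:ind}
\gamma(s,\chi,\psi_E)=\chi(\xi)|\xi|_E^{s-1/2}\lambda^{-1}\gamma(s,\chi_*,\psi).
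\end{equation}
If $E=F^{1/p}$, then $\chi|_{F^\times}=\chi_*^p$. For a quadratic field extension, $\sigma$ is the non-trivial automorphism in the separable case and the identity otherwise. In both cases
\begin{equation}\label{E:sum}
\As(\phi_1\oplus\phi_2)=\As\phi_1\oplus\As\phi_2\oplus(\phi_1\otimes\phi_2^\sigma)_*.
\end{equation}

Let $U_n\subset P_n\subset\GL_n$ be the upper unipotent and mirabolic subgroups, and $B$ the upper Borel subgroup of $\GL_2$. Put
\[
\ba(t)={\rm diag}(t,1),\quad\bd(t)={\rm diag}(1,t),\quad\mm(u)={\rm diag}(u,u^{-1}),\quad\bn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Parabolic induction is normalized, and $\cW(\Pi)$ is the Whittaker model with respect to $\psi_E$. We use the standard facts that a Whittaker function vanishes on the torus when some simple root is large, and that for tempered $\Pi$ it is bounded there by the square root of the modulus character times a power of the logarithm.

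\section{Asai local factors for quadratic algebras}\label{S:2}
In this section $d=2$, so that $\psi_E$ is trivial on $F$. For $E=F\times F$, Lemma \ref{L:FE} and Theorem A follow from \cite{JPSS} and \cite{LRS}. We therefore assume that $E$ is a field.

\subsection{Asai local factors via Rankin--Selberg integrals}
Let $\pi$ be irreducible and generic. For $W\in\cW(\pi)$ and $\Phi\in\cS(F^n)$, put
\[
Z(s,W,\Phi)=\int_{U_n(F)\backslash\GL_n(F)}W(g)\Phi(e_ng)|\det g|^s\,dg,\qquad e_n=(0,\dots,0,1).
\]
On $|\det g|=q^{-m}$ the integrand has compact support, and it vanishes for $m\ll0$. Thus $Z\in\C((X))$. For tempered $\pi$ the integral converges when $\re s>0$.

If $K'\subset\GL_n(\mathcal O_F)$ is an open subgroup fixing $W$, then
\begin{equation}\label{E:mir}
Z(s,W,\mathbb I_{e_nK'})=c\int_{U_n(F)\backslash P_n(F)}W(g)|\det g|^{s-1}\,dg,\qquad c>0.
\end{equation}
Since $\pi|_{P_n(E)}$ contains $\ind_{U_n(E)}^{P_n(E)}\psi_E$ \cite{BZ}, we can take $W$ in this submodule so that \eqref{E:mir} equals $1$. We call such a pair $(W,\mathbb I_{e_nK'})$ \emph{small}.

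Let $w_n$ be the antidiagonal permutation matrix. Put $\widetilde W(g)=W(w_n{}^tg^{-1})$ and $\widehat\Phi(x)=\int\Phi(y)\psi(x\,{}^ty)\,dy$.

\begin{lm}\label{L:FE}
The integrals lie in $\C(X)$, and there is a non-zero rational function $\gamma_\RS$ such that
\[
Z(1-s,\widetilde W,\widehat\Phi)=\gamma_\RS(s,\As\pi,\psi,\theta)Z(s,W,\Phi).
\]
\end{lm}

\begin{proof}
The argument of \cite{F93,Kab} does not need separability. Both integrals are defined on the $\GL_n(F)$-coinvariants of $\pi\otimes\cS(F^n)\otimes|\det|^s$, formed over $\C(X)$, and each takes the value $1$. It suffices to show that this space has dimension at most one. The origin of $F^n$ contributes nothing, by the action of the center. We are left with $(\pi\otimes|\det|^{s-1})_{P_n(F)}$.

Let $\pi_k=(\Phi^-)^{n-k}\pi$ in the notation of \cite{BZ}. The characters of the unipotent radical of $P_k(E)$ that are trivial on its $F$-points form a copy of $F^{k-1}$, on which $\GL_{k-1}(F)$ has two orbits. Up to shifts of $s$, this gives an exact sequence
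\[
(\pi_{k-1}\otimes|\det|^s)_{P_{k-1}(F)}\to(\pi_k\otimes|\det|^s)_{P_k(F)}\to(\pi^{(n-k+1)}\otimes|\det|^s)_{\GL_{k-1}(F)}\to0.
\]
For $k\geq2$ the last term vanishes, because the scalar $\varpi$ satisfies a polynomial equation over $\C$ on the derivative $\pi^{(n-k+1)}$. Finally, $\dim\pi_1=1$.
\end{proof}

Let $\mathcal I(\pi)$ be the $\C[X^{\pm1}]$-module spanned by the integrals. We shall see that it is a fractional ideal. Its generator of the form $P(X)^{-1}$ with $P(0)=1$ is $L_\RS(s,\As\pi)$. As usual, $\varepsilon_\RS=\gamma_\RS\cdot L_\RS(s,\As\pi)/L_\RS(1-s,\As\pi^\vee)$.

\begin{thm}\label{T:RS}
We have
\[
\gamma_\RS(s,\As\pi,\psi,\theta)=\omega_\pi(\xi)^{n-1}\bigl(|\xi|_E^{s-1/2}\lambda^{-1}\bigr)^{n(n-1)/2}\gamma_\Gal(s,\As\pi,\psi).
\]
\end{thm}

\begin{cor}\label{C:RS}
We have $\mathcal I(\pi)=L_\Gal(s,\As\pi)\C[X^{\pm1}]$.
\end{cor}

\begin{proof}
We use the divisibility argument of \cite{JPSS,CPS,Mat}. Write $\pi=\delta_1|\ |_E^{a_1}\times\cdots\times\delta_r|\ |_E^{a_r}$ with $\delta_j$ unitary square-integrable and $a_1\geq\cdots\geq a_r$. By Theorem \ref{T:RS} and Proposition A, $\mathcal I(\pi)$ is generated by $Q(s)L_\Gal(s,\As\pi)$ for some $Q\in\C[X]$. By the functional equation, $\mathcal I(\pi^\vee)$ is generated by $Q(1-s)L_\Gal(s,\As\pi^\vee)$.

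For $1\leq m<n$ put
\[
J_m(W)=\int_{U_m(F)\backslash\GL_m(F)}W({\rm diag}(g,1_{n-m}))|\det g|^{s-n+m}\,dg.
\]
By \eqref{E:mir}, $J_{n-1}(W)\in\mathcal I(\pi)$. Averaging $W$ over the $(m+1)$-st column of $U_n(E)$ against a Schwartz function multiplies the integrand by $\Phi(e_mg)$, for any prescribed $\Phi\in\cS(E^m)$. Taking $\Phi$ concentrated near $e_m$ turns $J_m(W)$ into a non-zero multiple of $J_{m-1}(W)$. Hence all $J_m(W)$ lie in $\mathcal I(\pi)$.

Let $\pi'$ be the representation of $\GL_m(E)$ obtained by omitting the first factor of $\pi$. By \cite[Proposition 9.1]{JPSS}, for $W'\in\cW(\pi')$ and $\Phi\in\cS(E^m)$ there is $W\in\cW(\pi)$ with
\[
W({\rm diag}(g,1_{n-m}))=W'(g)\Phi(e_mg)|\det g|_E^{(n-m)/2}.
\]
Thus $\mathcal I(\pi')\subset\mathcal I(\pi)$. By induction on $r$, $Q$ divides $L_\Gal(s,\As\pi')/L_\Gal(s,\As\pi)$, where the numerator is $1$ if $r=1$. By \eqref{E:sum}, the zeros of $Q$ satisfy $\re s\leq-a_1-a_r$. The same argument for $\pi^\vee$ gives $\re s\geq1-a_1-a_r$. So $Q$ has no zeros.
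\end{proof}

\begin{cor}\label{C:dist}
Let $E=F^{1/2}$ and let $\pi$ be supercuspidal. Then $\Hom_{\GL_n(F)}(\pi,\C)\neq0$ if and only if the parameter of $\pi$ is orthogonal.
\end{cor}

\begin{proof}
We argue as in \cite{Kab}. If the parameter is orthogonal, then $\omega_\pi|_{F^\times}=1$ and some $Z(s,W,\Phi)$ has a pole at $0$. By the Iwasawa decomposition, the residue is a multiple of $\Phi(0)\int_{F^\times U_n(F)\backslash\GL_n(F)}W$. This gives an invariant form.

Conversely, the proof of Lemma \ref{L:FE} shows that $l(W)=\int_{U_n(F)\backslash P_n(F)}W$ spans the $P_n(F)$-invariant forms, as the derivatives in that proof vanish. If $\pi$ is distinguished, $l$ is therefore $\GL_n(F)$-invariant, and $Z(1,W,\Phi)=c\,l(W)\widehat\Phi(0)$. Taking $(\widetilde W,\widehat\Phi)$ small shows that $\gamma_\RS$ has a pole at $1$. Hence $L(s,\Sym^2\pi^\vee)$ has a pole at $0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:RS}}
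Let $c(\pi)$ be the ratio of the two sides. Replacing $\ell$ by $a\ell$ multiplies both by $\omega_\pi(a)^{n-1}|a|^{n(n-1)(s-1/2)}$. Replacing $(\psi,\ell)$ by $(\psi(a\,\cdot),a^{-1}\ell)$ multiplies both by $\omega_\pi(a)|a|^{n(s-1/2)}$. For $E=F^{1/2}$ the latter holds because $\xi$ becomes $\xi/\sqrt a$ and $\det(\As\pi)(a)=\omega_\pi(\sqrt a)^{n+1}$. So $c(\pi)$ does not depend on $\psi$ or $\theta$.

\subsubsection{Unramified representations}
We may take both $\psi$ and $\psi_E$ unramified, since $\psi_E$ has even conductor when $e(E/F)=2$. Let $\alpha$ be the Satake parameter and let $s_\kappa$ denote the Schur functions. By Shintani's formula, the spherical integral is $\sum_\kappa s_\kappa(\alpha)X^{|\kappa|}$ if $E/F$ is unramified. Otherwise it is
\[
\sum_\kappa s_{2\kappa}(\alpha)X^{|\kappa|}=\prod_{i\leq j}(1-\alpha_i\alpha_jX)^{-1}.
\]
By Littlewood's identities it equals $L_\Gal(s,\As\pi)$ in all cases.

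If $E/F$ is unramified or inseparable, then $\xi$ is a unit and $\lambda=\varepsilon_\Gal=1$. Suppose $E/F$ is separable and ramified, with discriminant exponent $j$. Then ${\rm ord}_E\xi=-j$ and $\As\pi=\Sym^2\alpha\oplus(\wedge^2\alpha\otimes\omega_{E/F})$, so
\[
\varepsilon_\Gal=(\det\alpha)^{j(n-1)}(\lambda q^{-j(s-1/2)})^{n(n-1)/2}.
\]
In every case $c(\pi)=1$.

\subsubsection{A product formula}\label{SS:prod}
Let $\bE/\bF$ be as in the Appendix, and let $\bm\pi$ be as in (G2), realized by cusp forms or Eisenstein series. We claim that
\begin{equation}\label{E:prod}
\prod_vc(\bm\pi_v)=1.
\end{equation}
As in the Poisson formula of \cite{BK}, we remove boundary terms by conditions at two places. Take factorizable $\varphi\in\bm\pi$ and $\Phi\in\cS(\A^n)$, and let $W$ be the Whittaker function of $\varphi$. We require that $(W,\Phi)$ be small at a place $v_1$, and that $(\widetilde W,\widehat\Phi)$ be small at another place $v_2$. Then $\Phi(0)=\widehat\Phi(0)=0$. We may also assume that all local integrals are non-zero.

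If $\Phi(e_ng)\neq0$, write $g=hzk$ with $h\in P_n(\A)$, $z\in\A^\times$ and $k$ in the standard maximal compact subgroup, where $z_{v_1}=1$ and $k_{v_1}\in K'$. The vector at $v_1$ has image zero in all standard proper Jacquet modules. So $h\mapsto\varphi(hk)$ is cuspidal on $P_n(\A_\bE)$, and
\[
\varphi(hk)=\sum_{\gamma\in U_n(\bE)\backslash P_n(\bE)}W(\gamma hk).
\]
By the support of $W$, this function vanishes for large $|\det h|$, and has compact support modulo $P_n(\bE)$ for fixed $|\det h|$. Since $z$ lies in a compact subset of $\A$, fixing $|\det g|=a$ leaves finitely many $z$ modulo units. Each level set of $|\det|$ in $P_n(\bF)\backslash P_n(\A)$ has finite volume. Therefore
\begin{equation}\label{E:coef}
\int_{\substack{\GL_n(\bF)\backslash\GL_n(\A)\\|\det g|=a}}\varphi(g)\sum_{x\in\bF^n}\Phi(xg)\,dg=\int_{\substack{P_n(\bF)\backslash\GL_n(\A)\\|\det g|=a}}\varphi(g)\Phi(e_ng)\,dg
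\end{equation}
converges absolutely.

The characters of $\A_\bE/\bE$ trivial on $\A$ are the $\psi_\bE(b\,\cdot)$ with $b\in\bF$. So Flicker's unfolding \cite{F88} applies. One expands along one column at a time; the trivial character contributes zero by cuspidality, and the others form one orbit. Thus \eqref{E:coef} is the coefficient of $a^s$ in $\prod_vZ(s,W_v,\Phi_v)$.

Using $v_2$, the same holds for $\varphi({}^tg^{-1})$ and $\widehat\Phi$. Poisson summation now shows that $\prod_vZ(s,W_v,\Phi_v)$ and $\prod_vZ(1-s,\widetilde W_v,\widehat\Phi_v)$ have the same coefficients. They are series in opposite directions, so they are the same Laurent polynomial. The unramified computation and (G2) give \eqref{E:prod}.

\subsubsection{Conclusion}
Let $\chi_1,\dots,\chi_n$ be unitary characters of $E^\times$. A character of $\prod_v\mathcal O_{\bE_v}^\times$ extends to a unitary Hecke character if it is trivial on the non-zero constants of $\bE$. If $E$ is inseparable, the constant field is $\mathbb F_2$. So the $\chi_j$ extend to Hecke characters unramified outside $v_0$. If $E$ is separable, they extend to Hecke characters unramified outside $v_0$ and one split place.

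By \eqref{E:prod}, $c(\chi_1|\ |_E^{z_1}\times\cdots\times\chi_n|\ |_E^{z_n})=1$ for generic imaginary $z$. By Proposition A, $c=1$ for all generic constituents of principal series. This holds for every $E/F$.

Now take unitary supercuspidal representations $\delta_j$ and globalize them by (G1). The preceding case and \eqref{E:prod} give $c(\delta_1|\ |_E^{z_1}\times\cdots\times\delta_r|\ |_E^{z_r})=1$ for generic imaginary $z$. Proposition A completes the proof.\qed

\section{Asai local factors for cubic algebras}\label{S:3}
From now on $d=3$ and $n=2$. Let $\Pi$ be irreducible and generic, and put $\omega=\omega_\Pi|_{F^\times}$. After twisting and shifting $s$, we assume that every $\Pi_i$ has unitary central character. Put $a_i=0$ if $\Pi_i$ is tempered. Otherwise write $\Pi_i=\Ind(\mu_i,\nu_i)$ with $|\mu_i|=|\ |_{E_i}^{a_i}$ and $a_i>0$. Put $a_\Pi=\sum_i[E_i:F]a_i$.

\subsection{Notation}
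Give $V=E^2$ the symplectic form $\langle(x,y),(x',y')\rangle=\ell(xy'-yx')$. Put
\[
G=\{g\in\GL_2(E):\det g\in F^\times\},\qquad U_0=\bn(\ker\ell),\qquad R_0=F^\times\ba(F^\times)U_0.
\]
The group $G$ acts on $V$ on the right by similitudes. Let $\mathcal X$ be the set of non-zero vectors in $\wedge^3\Lambda$, as $\Lambda$ runs through the Lagrangians of $V$. We use the induced pairing on $\wedge^3V$. Put
\[
\Lambda_0=F\oplus\ker\ell,\qquad\bx_0=(1,0)\wedge(0,1)\wedge(0,\theta)\in\wedge^3\Lambda_0.
\]

\begin{lm}\label{L:orbit}
The Lagrangians containing no non-zero $E$-submodule form the orbit $\Lambda_0G$, and the stabilizer of $\Lambda_0$ is $R_0$. This holds over any field.
\end{lm}

\begin{proof}
Neither $F$ nor $\ker\ell$ contains a non-zero ideal of $E$, so $\Lambda_0$ is such a Lagrangian. Let $\Lambda$ be another. The map $\det:\wedge^2\Lambda\to\ker\ell$ has a kernel, so $\det$ vanishes on a plane $Y\subset\Lambda$. Using $\SL_2(E)$, move $Y$ to $0\oplus\ker\ell(u\,\cdot)$ for some $u\neq0$. This plane contains the annihilator of $u$, so $u\in E^\times$. Applying $\mm(u^{-1})$, we may assume $u=1$. Then $\Lambda\subset Y^\perp=F\oplus E$ and $\Lambda\neq0\oplus E$. Hence $\Lambda=\Lambda_0\bn(x)$ for some $x$.

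For $\Lambda_0$ the map $\det$ is onto, so $Y$ is unique. The stabilizer therefore preserves $EY=0\oplus E$ and is upper triangular. It is then immediately seen to be $R_0$.
\end{proof}

Let $\mathcal S$ be the space of $F$-endomorphisms of $E$ that are self-adjoint for $\ell(xy)$. It contains $E$. The coordinates $s_{ij}=\ell(\theta^{i-1}S\theta^{j-1})$ identify it with the symmetric $3\times3$ matrices; we put $\det S=\det(s_{ij})$ and $dS=\prod_{i\leq j}ds_{ij}$. The vectors
\[
\bx_S=(1,S1)\wedge(\theta,S\theta)\wedge(\theta^2,S\theta^2)
\]
parametrize the big cell, and $\langle\bx_S,\bx_{S'}\rangle=\det(S'-S)$. The dual of $\mathcal S$ is the symmetric quotient $\Sym^2_FE$ of $E\otimes_FE$, with $\langle u\cdot v,S\rangle=\ell(uSv)$.

Put $u^\#=\N(u)/u$ and $\nu^\#(u)=\nu(u^\#)$. The map $(r,u)\mapsto ru^\#$ identifies $(F^\times\times E^\times)/\{(c^{-2},c):c\in F^\times\}$ with $E^\times$; its inverse is $b\mapsto(\N b^{-1},b^\#)$. Let $S_0\in\mathcal S$ be the map $x\mapsto\ell(x)$.

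\begin{lm}\label{L:b}
There is a linear map $y\mapsto T_y$ from $E$ to $\Sym_F^2E$, with $T_1=\theta\cdot\theta-1\cdot\theta^2$, such that the map $b:\mathcal S\to E$ defined by $\langle T_y,S\rangle=\ell(yb(S))$ satisfies
\[
b(ruS_0u+x)=ru^\#\qquad(r\in F^\times,\ u\in E^\times,\ x\in E).
\]
In particular, $b$ identifies $\mathcal S/E$ with $E$.
\end{lm}

\begin{proof}
Define $\kappa:\wedge^2E\to E$ by $v\wedge v'\wedge x=\ell(\kappa(v\wedge v')x)\,1\wedge\theta\wedge\theta^2$. It is an isomorphism, with $\kappa(1\wedge\theta)=1$ and $\kappa(uv\wedge uv')=u^\#\kappa(v\wedge v')$. Put
\[
T_{\kappa(v\wedge v')}=(\theta v)\cdot v'-v\cdot(\theta v').
\]
Then $b(E)=0$ and $b(uSu)=u^\#b(S)$. On $1\wedge\theta$, $1\wedge\theta^2$, $\theta\wedge\theta^2$, both $\langle T_{\kappa(\cdot)},S_0\rangle$ and $\ell\circ\kappa$ take the values $0,0,1$. Hence $b(S_0)=1$.
\end{proof}

\subsection{Intertwining operators}
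Let $I(\omega,s)$ be the space of smooth functions $f$ on $\mathcal X$ with $f(t\bx)=\omega(t)^{-1}|t|^{-2s-1}f(\bx)$. A section is \emph{polynomial} if it has values in $\C[X^{\pm1}]$ and is fixed by an open subgroup. For $\phi\in\cS(\mathcal S)$, let $f_\phi$ be the section supported in the big cell with $f_\phi(\bx_S)=\phi(S)$. Write $\phi(S)=\int\widehat\phi(T)\psi(\langle T,S\rangle)\,dT$.

With $\chi=\omega|\ |^{2s-3}$, define operators from $I(\omega,s)$ to $I(\omega^{-1},1-s)$ by
\[
Mf(\bx)=\int_{\mathcal S}f(\bx_S)\chi(\langle\bx,\bx_S\rangle)\,dS,\qquad M^*=\gamma(2s-2,\omega,\psi)\gamma(4s-3,\omega^2,\psi)M.
\]
The integrand is a density on the Lagrangian Grassmannian, and the kernel is constant for $\bx\in\wedge^3(0\oplus E)$. So $M$ is the standard intertwining operator. Up to the choice of Weyl element, $M^*$ is the operator used in \cite{Ike89,CCI}.

Put $\Delta(s,\omega)=L(2s+1,\omega)L(4s,\omega^2)$. Following \cite{Ike92,Chen}, call $f$ \emph{good} if $f/\Delta(s,\omega)$ and $M^*f/\Delta(1-s,\omega^{-1})$ are polynomial.

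Call $T\in\Sym^2_FE$ \emph{regular} if it defines a smooth conic. In every characteristic, the regular forms make up two open orbits under $F^\times\times\GL_F(E)$: the isotropic and the anisotropic ones. On them, the Fourier transform of $\chi\circ\det$ is a smooth function, by homogeneity. So if $\widehat\phi$ is supported on regular forms, then $M^*f_\phi=f_{\phi'}$ with $\widehat{\phi'}=m\widehat\phi$, where
\begin{equation}\label{E:mult}
m(r\,gT)=\omega(r^3\det g^2)^{-1}|r^3\det g^2|^{1-2s}m(T).
\end{equation}
For the next lemma outside characteristic $2$, compare \cite{Ike17}.

\begin{lm}\label{L:M}
\begin{itemize}
\item[(1)] We have $m(T_1)=1$.
\item[(2)] We have $M^*M^*=1$, and $M^*$ is holomorphic and unitary on $\re s=1/2$.
\item[(3)] If $f$ is polynomial, then $Qf$ is good for some $Q\in\C[X]$ without zeros in $\re s\geq1/2$.
\end{itemize}
\end{lm}

\begin{proof}
(1) Write $|\chi|=|\ |^e$. Consider
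\[
c_2=\int\chi(ac-v^2)\psi(-v)\,da\,dc\,dv\quad(e>-1),\qquad c_3=\int\chi(\det S)\psi(s_{22}-s_{13})\,dS\quad(e>0).
\]
These are values of Fourier transforms at points where they are locally constant. So they may be computed over any sufficiently large lattice.

The integral of $\psi(tac)$ over a square box of volume $C$ is $\min(C,|t|^{-1})$. For $-1<e<0$, \eqref{E:Gamma} shows that the integral over $(a,c)$ in $c_2$ equals
\[
\Gamma(\chi^{-1})^{-1}\int\chi^{-1}(t)\psi(-tv^2)\min(C,|t|^{-1})\,d^\times t.
\]
We may subtract its value at $v=0$, since $\int\psi(-v)\,dv=0$. As $C\to\infty$, the difference tends to $\Gamma(\chi^{-1})^{-1}\Gamma(\chi^{-1}|\ |^{-1})\chi(-v^2)|v|^2$. Hence
\[
c_2=\chi(-1)\Gamma(\chi^{-1})^{-1}\Gamma(\chi^{-1}|\ |^{-1})\Gamma(\chi^2|\ |^3),
\]
and this extends to $e>-1$.

For $c_3$, put $b=s_{22}$ and $y={}^t(s_{12},s_{23})$, and let $S'$ be the remaining $2\times2$ block. Then $\det S=b\det(S'-y\,{}^ty/b)$. The integral over $S'$ in a large lattice is $c_2\chi(b)\psi(b-y_1y_2/b)$ if the lattice contains $y\,{}^ty/b$, and $0$ otherwise. Let this lattice grow, and then integrate over $y$ and $b$. We get $c_3=c_2\Gamma(\chi|\ |^2)$, that is,
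\[
c_3=\Gamma(\chi^{-1})^{-1}\Gamma(\chi^2|\ |^3)=\gamma(2s-2,\omega,\psi)^{-1}\gamma(4s-3,\omega^2,\psi)^{-1}.
\]

(2) The factorization into rank one operators shows that $M^*M^*$ is a scalar. By (1) it is $1$. On $\re s=1/2$, the kernel shows that the adjoint of $M^*$ is the operator $M^*$ for $(\omega^{-1},1-s)$. So $M^*$ is unitary there, and hence has no poles there.

(3) By the same factorization, $M$ becomes entire after division by $\prod_{j=0}^2L(2s-2+j,\omega)L(4s-3+j,\omega^2)$. Only the factors with $j=0$ have poles in $\re s>1/2$. With (2), this shows that $M^*/\Delta(1-s,\omega^{-1})$ is holomorphic for $\re s\geq1/2$. Let $Q$ clear the other poles.
\end{proof}

\subsection{Asai local factors via local zeta integrals}
For a section $f$ and $W\in\cW(\Pi)$, put
\[
f[g]=\omega(\det g)|\det g|^{3s+3/2}f(\bx_0g),\qquad Z(f,W)=\int_{F^\times U_0\backslash G}f[g]W(g)\,dg.
\]
Use the sup norms defined by $1,\theta,\theta^2$. Modulo $F^\times U_0$, write $g=\ba(t)\bn(x\theta^2)\mm(u)k$ with $t\in F^\times$, $x\in F$, $u\in E^\times$, $\|u\|=1$ and $k\in\SL_2(\mathcal O_E)$. The measure is $|t|^{-2}|\N u|^{-2}d^\times t\,dx\,d^\times u\,dk$. Since $\kappa(u^{-1}\wedge u^{-1}\theta)=u/\N u$, we have
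\[
\|\bx_0\bn(x\theta^2)\mm(u)\|=|\N u|^{-1}\max(1,|x|).
\]
So, for a section independent of $s$ on $\|\bx\|=1$, $f[g]$ is a bounded function times $\mathcal H(g)^{s+1/2}$, where
\[
\mathcal H(g)=|\det g|^3\|\bx_0g\|^{-2}\asymp|t||\N u|^2\max(1,|x|)^{-2}.
\]
As $|\N u|\ll1$, we obtain:
\begin{equation}\label{E:cpt}
\begin{gathered}
\text{if $|t|^3|\N u|^2\ll1$, then $\mathcal H(g)\ll1$;}\\
\text{if also $\mathcal H(g)\gg1$, then $|t|^{\pm1}$, $|\N u|^{-1}$ and $\max(1,|x|)$ are bounded.}
\end{gathered}
\end{equation}
On the support of $W$, $tu^2$ is bounded. Hence $Z(f,W)\in\C((X))$, and each coefficient is an integral over a compact set. The same formulas give absolute convergence for $\re s>a_\Pi$ when $f$ is polynomial or good.

Let $K'\subset G$ be a sufficiently small open subgroup. There is a section $f$, supported over the open set $\Lambda_0K'$, with $f(\bx_0K')=1$. For it,
\begin{equation}\label{E:open}
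Z(f,W)=c\int_{F^\times}W(\ba(t))|t|^{s-3/2}\,d^\times t,\qquad c>0.
\end{equation}
We call $(f,W)$ \emph{small} if in addition $W\circ\ba\in\cS(E^\times)$ and $Z(f,W)=1$.

\begin{lm}
The integrals lie in $\C(X)$. With $W^\vee=W\cdot\omega_\Pi^{-1}\circ\det$, there is a non-zero rational function $\gamma_\PSR$ such that
\[
Z(M^*f,W^\vee)=\gamma_\PSR(s,\As\Pi,\psi,\theta)Z(f,W).
\]
\end{lm}

\begin{proof}
As in Lemma \ref{L:FE} and \cite{PSR}, it suffices to show that $(I(\omega,s)\otimes\Pi)_G$ has dimension at most one over $\C(X)$.

Outside $\Lambda_0G$, a Lagrangian contains an $E_i$-line of $E_i^2$ for some $i$, and this line is unique. So the boundary contributes a finite filtration by representations induced from the stabilizers of the lines $0\oplus E_i$. On the inducing spaces, $\bn(E_i)$ acts trivially, and $\mm(\varpi)\in\SL_2(E_i)$ acts by a constant times $X^{2[E_i:F]}$. The Jacquet module of $\Pi_i$ is finite-dimensional, so these terms have no coinvariants.

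The open orbit contributes the $\ba(F^\times)$-coinvariants of $\Pi_{U_0}\otimes|\ |^{s-3/2}$. The space $\Pi_{U_0}$ contains $\cS(F^\times)$ with finite-dimensional quotient. So this contribution has dimension at most one.
\end{proof}

We define $L_\PSR$ and $\varepsilon_\PSR$ as in \S\,\ref{S:2}, using the integrals of good sections.

\begin{thm}\label{T:PSR}
We have $\gamma_\PSR(s,\As\Pi,\psi,\theta)=\omega(\N\xi)|\xi|_E^{2s-1}\lambda^{-2}\gamma_\Gal(s,\As\Pi,\psi)$.
\end{thm}

\begin{thm}\label{T:L}
The integrals of good sections span $L_\Gal(s,\As\Pi)\C[X^{\pm1}]$.
\end{thm}

\begin{rmk}\label{R:choice}
The integrals can be formed with any $\ell(\delta\,\cdot)$, $\delta\in E^\times$, and any $\psi(c\,\cdot)$. Transport sections by the isometry $(x,y)\mapsto(x,\delta y)$, and replace $W(g)$ by $W(\ba(c)\bd(\delta)^{-1}g\bd(\delta))$. This changes $Z$ and $M^*$ by monomials that depend on $\Pi$ only through $\omega$. Hence the span of the integrals is independent of the choices, and the change in $\gamma_\PSR$ depends only on $\omega$.
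\end{rmk}

\subsection{Two explicit formulas}
The first formula comes from unfolding the Jacquet integral, as in Ikeda's proof of multiplicativity \cite{Ike89}. For $\phi\in\cS(\mathcal S)$, define $\phi_E\in\cS(E)$ by $\phi_E(b(S))=\int_E\phi(S+x)\,dx$.

\begin{lm}\label{L:ps}
Let $\Pi=\Ind(\mu,\nu)$, with $\mu,\nu$ characters of $E^\times$. Let $K'\subset\GL_2(E)$ be a sufficiently small open subgroup. Let $h\in\Pi$ be supported on $B(E)K'$ with $h(K')=1$, and let $W(g)=\int_Eh(w\bn(x)g)\psi_E(-x)\,dx$. Then
\[
Z(f_\phi,W)=c\,\gamma(s,\nu|_{F^\times},\psi)^{-1}\int_{E^\times}\phi_E(b)\,\mu\nu^\#(b)|b|_E^s\,d^\times b,
\]
where $c>0$ depends only on $K'$ and the measures.
\end{lm}

\begin{proof}
The coefficients of both sides in $\C((X))$ are regular functions on the family containing $\Pi$. So we may assume that all $a_i$ are small and positive, and that $\re s$ is near $1/2$. By \eqref{E:Gamma},
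\[
\int_{F^\times}W(\ba(t)g)|t|^{s-3/2}\,d^\times t=\gamma(s,\nu|_{F^\times},\psi)^{-1}\int_Eh(w\bn(x)g)\nu(\ell x)^{-1}|\ell x|^{-s}\,dx.
\]
Write $x=(\theta^2+y)/t$ with $y\in\ker\ell$, multiply by $f_\phi[g]$, and integrate over $R_0\backslash G$. The variables $(y,t)$ fill out $F^\times\backslash R_0$, and we obtain
\[
\gamma(s,\nu|_{F^\times},\psi)Z(f_\phi,W)=c\int_{F^\times\backslash G}f_\phi[\bn(-\theta^2)w^{-1}g]h(g)\,dg.
\]
Now $\bx_0\bn(-\theta^2)w^{-1}=\bx_{S_0}$. By the choice of $h$, we need only integrate over $g={\rm diag}(u^{-1},ru)\bn(x)$, with left Haar measure. There $\bx_{S_0}g=\N u^{-1}\bx_{ruS_0u+x}$, and the integrand is
\[
\omega(r\N u)\mu(u)^{-1}\nu(ru)|r^3\N u^2|^s\phi(ruS_0u+x)=\mu\nu^\#(b)|b|_E^s\phi(ruS_0u+x),\qquad b=ru^\#.
\]
Lemma \ref{L:b} gives the formula. The last integral converges absolutely, which justifies the preceding steps.
\end{proof}

Next let $E=E'\times F$ with $E'=F[\theta']$ quadratic, and $\Pi=\pi\otimes\tau$. By Remark \ref{R:choice}, we may use $\ell(x',x'')=\ell'(x')+x''$, where $\ell'(1)=0$ and $\ell'(\theta')=1$.

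\begin{lm}\label{L:her}
Let $W=W_\pi\otimes W_\tau$. For $\Phi\in\cS(F^2)$ supported near $0$, there is a polynomial section $f$ with
\[
Z(f,W)=\int_{U_2(F)\backslash\GL_2(F)}W_\pi(h)W_\tau(\ba(\det h))\Phi(e_2h)|\det h|^{s-1/2}\,dh.
\]
\end{lm}

\begin{proof}
Write vectors of $V=E'^2\oplus F^2$ as $(v\,|\,v')$. For $y\in F^2$ put
\[
\bx(y)=(e_1\,|\det(e_1,y)e_1)\wedge(e_2\,|\det(e_2,y)e_1)\wedge(\theta'y\,|-e_2).
\]
We can take $\bx_0=\bx(e_2)$. For $h\in\GL_2(F)$, we have $\bx_0\cdot(h,\ba(\det h))=\det h\cdot\bx(e_2h)$.

Let $\Omega$ be a small compact open set of pairs $(\gamma,{}^t\bn(c))$ fixing $W$, where $c\in F$ and $\gamma$ runs through an analytic submanifold of $\SL_2(E')$ with tangent space $\theta'\mathfrak{sl}_2(F)$ at $1$. Consider the map sending $(y,k)\in F^2\times\Omega$ to the Lagrangian of $\bx(y)k$. Its differential at $(0,1)$ is bijective. Indeed, the tangent space consists of the symmetric forms on $F^2\oplus Fe_2$, and $\gamma$, $y$, $c$ give its three blocks. So we can define a section, supported in this chart, by $f(\bx(y)k)=\Phi(y)$.

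The points of the chart with $y\neq0$ are those in the open orbit. Their preimage in $F^\times U_0\backslash G$ is parametrized by $(h,\ba(\det h))k$, with $h\in U_2(F)\backslash\GL_2(F)$ and measure $|\det h|^{-1}dh\,dk$. There $f[\,\cdot\,]=|\det h|^{s+1/2}\Phi(e_2h)$. The formula follows after rescaling $f$.
\end{proof}

\subsection{Proof of Theorem \ref{T:PSR}}
\subsubsection{Principal series}
Let $\Pi=\Ind(\mu,\nu)$. Let $\widehat\phi$ be the characteristic function of a small neighborhood of $T_1$. By Lemma \ref{L:M}, $M^*f_\phi$ is the section $f_\phi$ of $I(\omega^{-1},1-s)$. By Lemma \ref{L:b}, $\phi_E$ is the Fourier transform of a positive function concentrated near $1$. Lemma \ref{L:ps} and Tate's functional equation give
\[
Z(f_\phi,W)=c\,\mu(-1)\gamma(s,\nu|_{F^\times},\psi)^{-1}\gamma(s,\mu\nu^\#,\psi_E)^{-1}.
\]
The dual integral is given by the same formula, with the same $c$, for $(\nu^{-1},\mu^{-1},1-s)$. Taking the ratio,
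\begin{equation}\label{E:psgamma}
\gamma_\PSR=\gamma(s,\mu|_{F^\times},\psi)\gamma(s,\nu|_{F^\times},\psi)\gamma(s,\mu\nu^\#,\psi_E)\gamma(s,\nu\mu^\#,\psi_E).
\end{equation}
On the other hand,
\begin{equation}\label{E:psAs}
\As\Pi=\mu|_{F^\times}\oplus\nu|_{F^\times}\oplus(\mu\nu^\#)_*\oplus(\nu\mu^\#)_*.
\end{equation}
For \'etale $E$, this groups the eight weights by the number of occurrences of $\mu$. For $E=F^{1/3}$ we have $u^\#=u^2$, and the right side is $\mu^3\oplus\nu^3\oplus\mu\nu^2\oplus\nu\mu^2$. For $E=F^{1/2}\times F$ we have $(u',u'')^\#=(u'u'',u'^2)$, and we get the six characters of $\Sym^2\pi\otimes\tau$.

Since $\mu\nu^\#\cdot\nu\mu^\#=\omega\circ\N$, \eqref{E:ind} proves the theorem for $\Pi$. Proposition A extends it to generic constituents of principal series. Every $\omega$ occurs among these. By Remark \ref{R:choice}, the validity of the theorem for any $\Pi$ is therefore independent of $\psi$ and $\theta$.

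\subsubsection{Unramified data}
Suppose that $\mathcal O_E=\mathcal O_F[\theta]$, and that $\psi$ and $\Pi$ are unramified. Let $W^\circ$ be the normalized spherical function, and let $f^\circ$ be $\Delta(s,\omega)$ times the normalized spherical section. By the Gindikin--Karpelevich formula, $M^*f^\circ$ is the corresponding dual section. So $f^\circ$ is good.

On the support of $W^\circ$ we have $tu^2\in\mathcal O_E$. This forces $\mathcal H(g)\leq1$, with equality only if $t,u$ are units and $x$ is integral. With the usual measure, $Z(f^\circ,W^\circ)/L_\Gal$ thus lies in $1+X\C[[X]]$. By \eqref{E:psgamma} and Proposition A, it is a Laurent polynomial equal to its dual, which lies in $1+X^{-1}\C[[X^{-1}]]$. Hence
\begin{equation}\label{E:unr}
Z(f^\circ,W^\circ)=L_\Gal(s,\As\Pi).
\end{equation}
For a global algebra, separable or not, these hypotheses hold at almost all places.

\subsubsection{The general case}
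By Proposition A, we may assume that each $\Pi_i$ is supercuspidal or a unitary principal series in general position. Globalize the former by (G1) and the latter by Eisenstein series. We obtain $\bm\Pi$ for which the theorem holds at every $v\neq v_0$.

Take a factorizable $\varphi\in\bm\Pi$ with Whittaker function $W$, and a section $f=\otimes f_v$ with $f_v=f_v^\circ$ almost everywhere. We require that all local integrals be non-zero, that $(f,W)$ be small at a place $v_1$, and that $(M^*f,W^\vee)$ be small at another place $v_2$. By the functional equations of Hecke $L$-functions, the global operator satisfies $Mf=\otimes M_v^*f_v$. For $g\in G(\A)$ put
\[
\mathcal E(g,f)=\omega(\det g)|\det g|^{3s+3/2}\sum_{\bx\in\bF^\times\backslash\mathcal X(\bF)}f(\bx g).
\]
By (G3), $\mathcal E(g,f)=\omega(\det g)^{-1}\mathcal E(g,Mf)$. After multiplying $f$ by a rational function, we may assume that $f$, $Mf$ and all $\mathcal E(g,f)$ are Laurent polynomials in $p^{-s}$. We integrate each coefficient of this identity against $\varphi$ over $\A^\times G(\bF)\backslash G(\A)$.

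By Lemma \ref{L:orbit} and the choice at $v_1$, only the orbit of $\Lambda_0$ contributes to $\mathcal E(g,f)$. So the left side unfolds to the integral of $\varphi$ times a coefficient of $f[g]$, over $\A^\times R_0(\bF)\backslash G(\A)$.

This integrand has compact support. Indeed, on its support $g_{v_1}\in R_0K'$, so the constant term of each factor of $\varphi$ vanishes at $g$. Over a function field, an automorphic form on $\GL_2$ equals its constant term high in the cusp. Hence $|t|^3|\N u|^2\ll1$ in adelic coordinates. Also $\mathcal H(g)$ takes finitely many values. Compactness follows from the adelic form of \eqref{E:cpt}, in which each quantity is replaced by its product over all places.

Integration over $U_0(\bF)\backslash U_0(\A)$ turns $\varphi(g)$ into $\sum_{b\in\bF^\times}W(\ba(b)g)$, because the constant term vanishes. So the integral is the corresponding coefficient of $\prod_vZ(f_v,W_v)$. The right side is treated in the same way, using $v_2$. As in \S\,\ref{SS:prod}, we get
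\[
\prod_vZ(f_v,W_v)=\prod_vZ(M_v^*f_v,W_v^\vee).
\]
By \eqref{E:unr} and (G2), the theorem holds at $v_0$.\qed

\subsection{Proof of Theorem \ref{T:L}}
By Proposition A, $Z(f,W)/L_\Gal$ is a Laurent polynomial for good $f$. We must show that these polynomials have no common zero $s_0$. Since $M^*$ preserves good sections, we may assume $\re s_0\geq1/2$. By Lemma \ref{L:M}(3), it suffices to find a polynomial section whose integral has the same order at $s_0$ as $L_\Gal$. A small pair does this if $L_\Gal$ is regular at $s_0$. So assume that $s_0$ is a pole. Then $0<\re s_0\leq a_\Pi$.

\smallskip\noindent\emph{Case 1: $E=E'\times F$, $\Pi=\pi\otimes\tau$, and the number $a_i$ of $\tau$ is at least $a_\Pi/2$.}
Write $\tau=\Ind(\mu_i,\nu_i)$. The exponents of $\As\pi\otimes\mu_i$ are non-negative, so the pole comes from $\As\pi\otimes\nu_i$. In Lemma \ref{L:her}, take $W_\tau(\ba(t))=\nu_i(t)|t|^{1/2}\mathbb I_{\mathcal O_F}(t)$. Up to a Laurent polynomial, we obtain the Rankin--Selberg integral for $\As\pi\otimes\nu_i$. The support condition on $\Phi$ is harmless, since rescaling $\Phi$ multiplies that integral by a monomial. Theorem A concludes this case.

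\smallskip\noindent\emph{Case 2: Case 1 does not apply, and $\Pi=\Ind(\mu,\nu)$.}
The exponent of $\nu\mu^\#$ on $E_i$ is $a_\Pi-2a_i\geq0$. By \eqref{E:psAs}, the pole comes from $L(s,\nu|_{F^\times})L(s,\mu\nu^\#)$. Apply Lemma \ref{L:ps}, in which $\phi_E$ is arbitrary. There is no cancellation, since $L(1-s,\nu^{-1}|_{F^\times})$ has poles only on $\re s=1+a_\Pi$.

\smallskip\noindent\emph{Case 3: neither case applies.}
Some factor is square-integrable and some factor is not tempered. For $E=F^3$, the factor with the largest $a_i$ would put us in Case 1. So $E=E'\times F$ with $E'$ a field, $\pi=\Ind(\mu',\nu')$ is not tempered, and $\tau$ is square-integrable. By \eqref{E:sum}, the pole comes from $L(s,\tau\otimes\nu'|_{F^\times})$. Thus $\tau={\rm St}\otimes\chi$, and this factor is $L(s+\frac12,\chi\nu'|_{F^\times})$. It is obtained from \eqref{E:open} by taking $W(\ba(t))=\chi\nu'(t)|t|^2\mathbb I_{\mathcal O_F}(t)$.\qed

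\section{Invariant linear forms}\label{S:4}
We prove Theorem C. Let $\omega=1$ and $H=\GL_2(F)$, and put $\epsilon(\Pi)=\lambda^{-2}\varepsilon_\Gal(\frac12,\As\Pi,\psi)$. For tempered $\Pi$, Theorem B gives
\begin{equation}\label{E:sign}
Z(M^*f,W)=\epsilon(\Pi)Z(f,W)\qquad(f\in I(1,\tfrac12)),
\end{equation}
and $Z\neq0$. So $\epsilon(\Pi)=\pm1$. Being a regular function, $\epsilon$ is then constant on each family of the Appendix. The use of \eqref{E:sign} follows Gan \cite{Gan}, and its link with matrix coefficients goes back to Ichino \cite{Ich}. The Mackey arguments are modeled on \cite{Pra92}.

\subsection{Existence}
For tempered $\Pi$ and $y\in E^\times\cap\ker\ell$, put
\[
\mathcal P_y(W)=\int_{F^\times U_2(F)\backslash H}W(\ba(y)h)\,dh=\int_{\SL_2(\mathcal O_F)}\int_{F^\times}W(\ba(ry)k)|r|^{-1}\,d^\times r\,dk.
\]
This converges, is $H$-invariant, and is locally constant in $y$.

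\begin{lm}\label{L:P}
For tempered $\Pi$, we have $\epsilon(\Pi)=1$ if and only if some $\mathcal P_y$ is non-zero.
\end{lm}

\begin{proof}
The completion of $I(1,\frac12)$ is $L^2(\mathcal S)$. By \eqref{E:mult} and Lemma \ref{L:M}, $M^*$ multiplies Fourier transforms by $1$ on the isotropic forms, and by a constant sign on the anisotropic ones. Its kernel is a non-zero multiple of $|\langle\bx,\bx'\rangle|^{-2}$ where $\langle\bx,\bx'\rangle\neq0$. So $M^*\neq1$ and the sign is $-1$. Let $I^+$ be the $1$-eigenspace.

For $\Phi\in\cS(V^2)$, put $f^\Phi(\bx)=\int_{\Lambda^2}\Phi$, with the measure defined by $\bx\in\wedge^3\Lambda$. These functions form a subrepresentation of $I(1,\frac12)$. For a partial Fourier transform $\Phi'$ of $\Phi$,
\[
f^\Phi(\bx_S)=\int_{E^4}\Phi'(u_1,u_2,y_1,y_2)\psi(\langle u_1\cdot y_1+u_2\cdot y_2,S\rangle)\,du\,dy.
\]
The form $u_1\cdot y_1+u_2\cdot y_2$ is isotropic. Every regular isotropic form arises in this way, and the map is submersive over such forms. So the $f^\Phi$ lie in $I^+$ and are dense in it. By admissibility, they exhaust $I^+$. By \eqref{E:sign}, $\epsilon(\Pi)=1$ if and only if some $Z(f^\Phi,W)$ is non-zero.

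Identify $V^2$ with $M_2(E)$. Almost every element of $\Lambda_0^2$ has the form $k\,t\,\bd(y')\bn(x)$, with $k\in\SL_2(\mathcal O_F)$, $t\in F^\times$ and $y',x\in\ker\ell$. The measure is $|t|^6dk\,d^\times t\,dy'\,dx$. The variables $t,x$ fill out $F^\times U_0$. Up to a positive constant,
\[
Z(f^\Phi,W)=\int_{\SL_2(\mathcal O_F)}\int_{\ker\ell}\int_G\Phi(k\bd(y')g)W(g)|\det g|^3\,dg\,dy'\,dk.
\]
Write $y'=ry$, with $y$ in a continuous cross-section $\mathcal Y$ of $(\ker\ell\smallsetminus0)/F^\times$. Almost all $y$ are invertible. Replacing $g$ by $\bd(ry)^{-1}k^{-1}\bd(y)g$ gives
\[
Z(f^\Phi,W)=\int_{\mathcal Y}\omega_\Pi(y)^{-1}\int_G\Phi(\bd(y)g)\,\mathcal P_y(\Pi(\bd(y)g)W)\,|\det g|^3\,dg\,dy.
\]
All integrals converge absolutely, since the original one does with $|\Phi|$ and $|W|$. If all $\mathcal P_y$ vanish, so does this expression. If $\mathcal P_{y_0}\neq0$ with $y_0\in\mathcal Y$, take $\Phi$ concentrated near $\bd(y_0)$.
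\end{proof}

Suppose $\epsilon(\Pi)=1$, and place $\Pi=\Pi_{z_0}$ in its family, with coordinate ring $\mathcal R$. By the lemma, some $\mathcal P_y$ is non-zero at some imaginary $z$. For large $j$, the values $W_z(\ba(\varpi^jy)k)$ satisfy a linear recurrence over $\mathcal R$ determined by the Jacquet modules. Hence there is a non-zero $D\in\mathcal R$ such that $D\mathcal P_y$ is an $\mathcal R$-valued $H$-invariant form on the family. Restrict it to a smooth curve through $z_0$ on which it is not identically zero. Its leading term at $z_0$ is a non-zero element of $\Hom_H(\Pi,\C)$.

\subsection{The converse}
We show that $\Hom_H(\Pi,\C)\neq0$ implies $\epsilon(\Pi)=1$. If $E$ is not a field, write $\Pi=\pi\otimes\tau$ as before. Note that $\det(\As\pi)(-1)=\lambda^2$. For $E=F^3$, we choose $\tau$ to be a principal series if possible, and otherwise supercuspidal if possible.

\smallskip\noindent\emph{Case 1: $\tau$ is a principal series, or $E$ is a field and $\Pi$ is a principal series.}
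In the first situation, $\As\Pi=\rho\oplus\rho^\vee$ with $\rho$ a twist of $\As\pi$. So $\epsilon(\Pi)=\lambda^{-2}\det\rho(-1)=1$. In the second, \eqref{E:psgamma} gives $\epsilon(\Pi)=\mu(-1)\cdot\mu\nu^\#(-1)=1$.

\smallskip\noindent\emph{Case 2: $\tau$ is supercuspidal, or $E$ is a field and $\Pi$ is supercuspidal.}
If $E'$ is a field and $\pi=\Ind(\mu',\nu')$, the two $H$-orbits on $\PP^1(E')$ give
\begin{equation}\label{E:Mackey}
0\to\ind_{E'^\times}^H(\mu'\nu'^\sigma)\to\pi\to\Ind(\mu'|_{F^\times}|\ |^{1/2},\nu'|_{F^\times}|\ |^{-1/2})\to0.
\end{equation}
As $\tau$ is supercuspidal, $\Hom_H(\pi,\tau^\vee)$ depends only on $\mu'\nu'^\sigma$, which is constant in the family. So we may assume that $\Pi$ is tempered.

Matrix coefficients of $\Pi$ have compact support on $F^\times\backslash H$. We claim that
\[
\mathcal B(W_1,W_2)=\int_{F^\times\backslash H}(\Pi(h)W_1,W_2)\,dh
\]
is not identically zero. If $E$ is a field and $l\neq0$ is an invariant form, Schur orthogonality shows that $\int_{E^\times\backslash\GL_2(E)}(\Pi(g)W,W)\overline{l(\Pi(g)W)}\,dg\neq0$ when $l(W)\neq0$. This integral factors through $\mathcal B$. If $\tau$ is supercuspidal, then $\tau^\vee$ is a quotient, hence a subrepresentation, of $\pi|_H$. Schur orthogonality on $H$ then gives the claim.

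Compute the inner product in the Kirillov model and write $h=\bn(x)\ba(r)k$. Fourier inversion in $x$ gives
\[
\mathcal B(W_1,W_2)=c\int_{\ker\ell}\mathcal P_y(W_1)\overline{W_2(\ba(y))}\,|y|_E^{-1}\,dy.
\]
Here Kirillov functions have bounded support and are $O(|y|_E^{1/2-\eta})$ for all $\eta>0$. This makes the integrals over the fibers of $\ell$ continuous, and justifies the interchange with the integral over $r$. So some $\mathcal P_y$ is non-zero, and Lemma \ref{L:P} applies.

\smallskip\noindent\emph{Case 3: $\tau$ is a twist of the Steinberg representation.}
We may assume $\tau={\rm St}$, so that $\rho=\As\pi$ is self-dual. For tempered $\pi$,
\[
\epsilon(\Pi)=\lambda^{-2}\lim_{s\to0}\gamma(1+s,\rho,\psi)\gamma(s,\rho,\psi)=(-1)^j,
\]
where $j$ is the order of the pole of $L(s,\rho)$ at $0$. Assume $\epsilon(\Pi)=-1$. We show that $\Hom_H(\pi,{\rm St})=0$.

Let $\pi=\Ind(\mu',\nu')$, so that $E'$ is a field. A general tempered member of the family shows that $\mu'\nu'^\sigma=1$. The compact group $E'^\times/F^\times$ is transitive on $\PP^1(F)$, so the first term of \eqref{E:Mackey} has no non-zero map to ${\rm St}$. The last term has one only if $\mu'|_{F^\times}=|\ |^{-1}$. But then $\mu'/\nu'=|\ |_{E'}^{-1}$, contrary to irreducibility.

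Let $\pi$ be square-integrable. Its Kirillov functions are $O(|t|^2)$ on $F^\times$. By Frobenius reciprocity, $\Hom_H(\pi,\Ind(|\ |^{1/2},|\ |^{-1/2}))$ is therefore spanned by the map sending $W$ to $h\mapsto\int W(\ba(t)h)|t|^{-1}d^\times t$. Its image lies in ${\rm St}$ only if $\int_{F^\times U_2(F)\backslash H}W=0$ for all $W$. In that case the Iwasawa decomposition shows that every $Z(s,W,\Phi)$ is regular at $0$. This contradicts Theorem A, since $j$ is odd.

\smallskip\noindent\emph{Case 4: $E$ is a field and $\Pi={\rm St}\otimes\chi$.}
The character $\chi_0=\chi|_{F^\times}$ is quadratic. By \eqref{E:psgamma},
\[
\epsilon(\Pi)=\chi_0(-1)\lim_{s\to0}\gamma(s,\chi_0\circ\N,\psi_E)\gamma(1+s,\chi_0\circ\N,\psi_E).
\]
This equals $1$ unless $\chi_0\circ\N=1$, that is, unless $\chi_0=1$. In that case, an invariant form is an $H$-invariant distribution $D$ on $\PP^1(E)$ of total mass zero. We show that $D=0$.

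The group ${\rm PGL}_2(F)$ acts simply transitively on $E\smallsetminus F$. So $D$ is $c$ times a Haar measure there. If $c=0$, then $D=0$, because $\PP^1(F)$ carries no non-zero invariant distribution. Otherwise normalize $c=1$. Let $\mathfrak p_E$ be the maximal ideal of $\mathcal O_E$, and put
\[
C_1=\mathcal O_E\smallsetminus(\mathcal O_F+\varpi\mathcal O_E),\qquad C_2=\mathfrak p_E\smallsetminus\varpi\mathcal O_E.
\]
Invariance gives $D(\mathcal O_E)=qD(\mathcal O_E)+D(C_1)$. Hence
\[
D(\PP^1(E))=D(\mathcal O_E)+D(\mathfrak p_E)=D(C_2)-\frac{2D(C_1)}{q-1}.
\]
The set $C_1$ is non-empty, avoids $F$, and contains $q$ disjoint translates of $C_2$ by elements of $\mathcal O_F$. So the total mass is negative, a contradiction. This proves Theorem C.\qed

\appendix
\section*{Appendix}
For $d=2$, a \emph{family} is $\Pi_z=\delta_1|\ |_E^{z_1}\times\cdots\times\delta_r|\ |_E^{z_r}$, with the $\delta_j$ unitary and square-integrable. For $d=3$, it is a tensor product in which each factor is either a fixed unitary square-integrable representation or $\Ind(\mu_i|\ |_{E_i}^{z_i},\nu_i|\ |_{E_i}^{-z_i})$ with $\mu_i,\nu_i$ unitary. In the latter situation $\omega$ does not depend on $z$. We attach to $\Pi_z$ the direct sum of the parameters of its inducing data.

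Put $\mathcal R=\C[q^{\pm z_j}]$. The Jacquet integrals $W_z$ of flat sections take values in $\mathcal R$. Moreover $L_\Gal^{-1}\in\mathcal R[X]$, and the $\varepsilon$-factor asserted in Theorem A or B is a unit of $\mathcal R[X^{\pm1}]$. The following is an algebraic form of the continuation argument of \cite{BP,Chen}.

\begin{propa}
Suppose that Theorem \ref{T:RS}, respectively Theorem \ref{T:PSR}, holds for a Zariski dense set of imaginary $z$. Then for every $z$, the quotients $Z/L_\Gal$ are Laurent polynomials (for good sections if $d=3$) and satisfy the asserted functional equation. In particular, the theorem holds for the generic constituent of every $\Pi_z$.
\end{propa}

\begin{proof}
The two sides of the normalized functional equation lie in $\mathcal R((X))$ and $\mathcal R((X^{-1}))$. For $z$ in the given set, both converge on $0<\re s<1$ and agree there. So their coefficients agree for these $z$, and hence in $\mathcal R$. Both sides therefore lie in $\mathcal R[X^{\pm1}]$. The Whittaker model of the generic constituent is contained in that of $\Pi_z$. Finally, $\gamma_\Gal$ depends only on the underlying representation of the Weil group.
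\end{proof}

Let $\bF=\mathbb F_p(T)$, with adele ring $\A$ and a place $v_0$ such that $\bF_{v_0}=F$. Choose fields $\bE_i$ with $\bE_i\otimes_\bF F=E_i$. We use Krasner's lemma in the separable case, and $\bE_i=\bF^{1/p}$ otherwise. Put $\bE=\prod\bE_i$, and choose $\psi$ and $\theta$ globally. Both $\psi\circ\ell$ and $\psi\circ t_{\bE/\bF}$ are characters of $\A_\bE/\bE$, so $\xi\in\bE^\times$. Also $\prod_v\lambda_v=1$. Hence the elementary factors in Theorems \ref{T:RS} and \ref{T:PSR} have product $1$ over all places. We use the following results.

\begin{itemize}
\item[(G1)] A unitary supercuspidal representation of $\GL_n(E_i)$ is a local component of a unitary cuspidal representation of $\GL_n(\A_{\bE_i})$ whose other components are constituents of principal series \cite[\S\,1]{GL}.

\item[(G2)] Let $\bm\Pi$ be induced from unitary cuspidal representations, twisted by imaginary powers of $|\ |$ in general position. Eisenstein series realize $\bm\Pi$ in automorphic forms, with a non-zero factorizable Whittaker coefficient \cite{Sha}. The inducing data correspond to $l$-adic representations, compatibly with the local correspondence at every place \cite[VI.9, VII.5]{Laf}. Apply the functional equation and the product formula for $\varepsilon$-factors \cite[3.2.1.1]{Lau} to $\As$ of their sum. For every large finite set $\Sigma$ of places, this gives an identity of rational functions
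\[
L^\Sigma(s,\As\bm\Pi)=L^\Sigma(1-s,\As\bm\Pi^\vee)\prod_{v\in\Sigma}\gamma_\Gal(s,\As\bm\Pi_v,\psi_v).
\]

\item[(G3)] Over a function field, an Eisenstein series induced from any automorphic form is rational in its parameter, with a denominator independent of the group variable. It satisfies the functional equation with respect to the standard intertwining operator \cite[\S\,2.3]{BL}.
\end{itemize}

\end{document}
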